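\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\epsilon\varepsilon
\let\setminus\smallsetminus

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Cinf}{{{\mathbb C}_\infty}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\Fp}{{\mathfrak p}}
\newcommand{\OM}{\overline{M}}
\newcommand{\pH}{{}^{\rm p}\!H}
\newcommand{\an}{{\rm an}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
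\newtheorem{Cons}[Thm]{Construction}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{The \'Etale Topology of Compactified\\ Drinfeld Moduli Spaces:\\
A Lefschetz Theorem and Simple Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the geometric components of the Satake compactification of the
moduli space of Drinfeld $A$-modules of rank $r\ge3$ and level $N$ are simply
connected, for all $A$ and~$N$. For $A=\BF_q[t]$ we prove that below the middle
dimension they have the integral $\ell$-adic cohomology of projective space, and
that their middle cohomology is torsion free. This holds for every level, every
prime $\ell\nmid q$, and every characteristic prime to the level. It follows
from an \'etale analogue of the Cohen--Macaulay property expected by Pink and by
Hartl and Yu: on the affine cone over the compactification, the shifted constant
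sheaf is perverse. The main tool is Pink's theory of reciprocal maps.
\end{abstract}

\tableofcontents
\newpage

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be a global function field of characteristic $p$ with constant
field~$\BF_q$, let $A\subset F$ be the ring of functions regular outside a
place~$\infty$, and let $N$ be a non-zero proper ideal of~$A$. The moduli space
of Drinfeld $A$-modules of rank $r$ with a level $N$-structure has a Satake
compactification $\OM^r_{A,N}$ of dimension $r-1$. Drinfeld modular forms are
the sections of the powers of an ample invertible sheaf $\CL$ on it
\cite{PinkSatake}. The compactification is in general singular. Pink
\cite{PinkRecip} studies it by means of reciprocal maps and expects it to be
Cohen--Macaulay, and Hartl and Yu \cite[Conj.\,1.2]{HY} conjecture the same for
their integral model.

This article is about the topology of these varieties. We find that it resembles
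that of a complete intersection in projective space, however large the level is.
In the introduction, $X$ denotes a geometric component of $\OM^r_{A,N}$, or of
its reduction at a prime not dividing~$N$, and $\ell\ne p$ denotes a prime
number.

\medskip
{\bf The fundamental group:}
In Theorem \ref{Simply} and Corollary \ref{SimplySpecial} we prove for arbitrary
$A$ and $N$ that
$$\pi_1^{\text{\'et}}(X)\ =\ 1\qquad\text{if }r\ge3.$$
This includes coverings of degree divisible by~$p$. It is false for $r=2$, where
$X$ is a curve of arbitrarily large genus.

\medskip
{\bf Cohomology:}
Let $A=\BF_q[t]$. In Theorem \ref{Lefschetz} we prove that the powers of
$c_1(\CL)$ yield isomorphisms
$$H^i(\BP^{r-1},\BZ_\ell)\ \stackrel{\sim}{\longrightarrow}\ H^i(X,\BZ_\ell)
\qquad\text{for all }i<r-1,$$
and that $H^{r-1}(X,\BZ_\ell)$ is torsion free. No prime $\ell\ne p$ is excluded,
and there is no localization at a maximal ideal of a Hecke algebra. The theorem
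also covers the common zero locus of any collection of modular forms, for
instance the closed Newton strata. For $r\ge4$ it determines the Picard group
and the Brauer group of the normalization of~$X$ away from~$p$
(Corollary \ref{Picard}).

\medskip
{\bf \'Etale depth:}
The statement on cohomology is the case of the vertex in a local theorem.
We construct the affine cone $C_N$ over $X$, up to a homeomorphism, as a variety
of reciprocal maps. Theorem \ref{Depth} says that $\BZ/\ell\,[r]$ is a perverse
sheaf on~$C_N$. In other words, the local cohomology of the constant sheaf
vanishes in the range in which that of the structure sheaf vanishes on a
Cohen--Macaulay variety. As a by-product, the points of $X$ are classified by
reciprocal maps also in special characteristic (Theorem \ref{Unibranch}).

\medskip
{\bf The method:}
A formula from \cite{PinkRecip} shows that certain parts of the boundary are
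hyperplane sections. These sections are fixed pointwise by transvections, and
the transvections generate all stabilizers. By Artin's vanishing theorem, the
stabilizers therefore act trivially on the first perverse cohomology sheaf that
would violate Theorem \ref{Depth}. Homological stability for $\SL_m$ over finite
fields then pushes the violation down to a smaller level. At level one the cone
is an affine space.

For the fundamental group, the difficulty is that Drinfeld's period domain is
not simply connected \cite{Drinfeld2}. The same hyperplane sections show that
every covering of $X$ is invariant under a Hecke correspondence. Iterating the
correspondence moves any affinoid of the period domain into a small neighborhood
of a cusp, where the covering is trivial.

\medskip
{\bf Outlook:}
We do not prove the coherent Cohen--Macaulay property, nor the dimension formula
for cusp forms proposed in \cite{PinkRecip}. Our results on higher cohomology are
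confined to $A=\BF_q[t]$, because for other $A$ the induction on the level has no
evident starting point. We expect them to hold in general.

\medskip
{\bf Relation with other work:}
The cohomology of the open moduli spaces with coefficients of characteristic
zero was studied by Drinfeld \cite{Drinfeld1} and Laumon \cite{Laumon}. For
$A=\BF_q[t]$ and $N=(t)$ the variety $X$ is the rational variety of Pink and
Schieder \cite{PS}. In generic characteristic Theorem \ref{Unibranch} is known by
Gekeler \cite[Cor.\,7.6]{Gekeler}; see also H\"aberli \cite{Haeberli}. We know of
no earlier determination of the fundamental group or the integral cohomology
of $X$ for $r\ge3$ and general level.

Over number fields, Ji, Murty, Saper and Scherk \cite{JMSS} express the
fundamental groups of Satake compactifications through the congruence kernel,
starting from the contractibility of the symmetric space. The analogue of
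Theorem \ref{Lefschetz} for Siegel modular varieties is false by Charney and
Lee \cite{CL}.

Three of our ideas have older models. The use of local depth to prove Lefschetz
theorems is Grothendieck's \cite{SGA2}. Triviality of group actions on stable
cohomology is exploited for $\GL_n(\BZ)$ by Calegari and Emerton \cite{CE}.
Identifying coverings through their invariance under a Hecke correspondence goes
back to Ihara \cite{Ihara}.

\medskip
{\bf Structure of the paper:}
Section \ref{Cone} constructs the cone and its hyperplane sections for
$A=\BF_q[t]$, and Section \ref{Coh} contains the results on cohomology.
Section \ref{Fund} treats the fundamental group for arbitrary~$A$. Of the earlier
material it uses only Subsection \ref{Recip}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The cone of reciprocal maps}
\label{Cone}

\subsection{Reminders on reciprocal maps}
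\label{Recip}

Fix an algebraically closed field $k$ containing~$\BF_q$. A \emph{variety} is a
reduced separated scheme of finite type over~$k$.

Let $V$ be a finite $\BF_q$-vector space. Following \cite[\S1.1]{PinkRecip}, a map
$\rho\colon V\setminus\{0\}\to k$ is \emph{$\BF_q$-reciprocal} if the equations
$$\rho(v)\rho(w)=\rho(v+w)\bigl(\rho(v)+\rho(w)\bigr)
\qquad\text{and}\qquad \alpha\rho(\alpha v)=\rho(v)$$
hold for all $v,w\in V$ and $\alpha\in\BF_q$ for which the arguments are non-zero.
We call $W:=\{0\}\cup\{v\mid\rho(v)\ne0\}$ the \emph{support} of~$\rho$. Define
$\lambda\colon W\to k$ by $\lambda(0):=0$ and $\lambda(v):=1/\rho(v)$ otherwise.
The equations say precisely that $W$ is a subspace and $\lambda$ is
$\BF_q$-linear.

\begin{Lem}\label{Coset}
Let $\rho$ be $\BF_q$-reciprocal, let $H\subset V$ be a subspace, and let
$v_0\in V\setminus H$. Then $\sum_{v\in v_0+H}\rho(v)=0$ if and only if the
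support of $\rho$ is disjoint from $v_0+H$.
\end{Lem}

\begin{Proof}
The ``if'' part is clear. The converse follows from the identity
\cite[Prop.\,1.3.4\,(b)]{PinkRecip}
$$\Bigl(\sum_{v'\in H}\rho(v-v')\Bigr)\cdot
\prod_{v'\in H\setminus\{0\}}\bigl(\rho(v)-\rho(v')\bigr)\ =\ \rho(v)^{|H|},$$
applied to each $v\in v_0+H$.
\end{Proof}

\subsection{Construction of the cone}
\label{ConeCons}

Until the end of Section \ref{Coh} we let $A=\BF_q[t]$. We fix an integer
$r\ge1$ and an element $\theta\in k$, which may be algebraic over~$\BF_q$.
A \emph{level} is a monic polynomial $N\in A$ with $N(\theta)\ne0$; we allow
$N=1$. Put $V_N:=(N^{-1}A/A)^{\oplus r}$, with standard basis $e_1,\ldots,e_r$
over $A/N$, and $G_N:=\SL_r(A/N)$.

Let $C_1$ be the affine space with coordinates $g_1,\ldots,g_{r-1},h$, and set
$g_r:=(-1)^{r-1}h^{q-1}$. Each point of $C_1$ defines an $\BF_q$-algebra
homomorphism $\phi\colon A\to k[\tau]$ by
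$$\phi_t\ :=\ \theta+g_1\tau+\ldots+g_r\tau^r,$$
where $\tau(X)=X^q$. Its \emph{rank} is the largest $s$ with $g_s\ne0$, or $0$ if
there is none. The torsion module $\phi[N]$ is free of rank $s$ over $A/N$. The
locus $C_1^s$ of rank $s$ is a point for $s=0$ and is isomorphic to
$\BA^{s-1}\times\BG_m$ otherwise.

Over $C_1^r$ the Weil pairing \cite{vdH} is an isomorphism of finite \'etale
$A$-module schemes $w_N\colon\bigwedge^r\phi[N]\to\psi[N]$, where
$\psi_t=\theta+h^{q-1}\tau$. Multiplication by $h$ identifies $\psi$ with the
Carlitz module $t\mapsto\theta+\tau$. Choose a generator $c_N\in k$ of the
$N$-torsion of the Carlitz module.

\begin{Cons}\label{CN}
\rm Let $C_N$ be the set of pairs consisting of a point of $C_1$ and an
$\BF_q$-reciprocal map $\rho\colon V_N\setminus\{0\}\to k$ such that:
\begin{itemize}
\item[(a)] The support $W$ is an $A$-submodule of~$V_N$, and $\lambda$ is an
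isomorphism of $A$-modules $W\to\phi[N]$.
\item[(b)] If $\phi$ has rank~$r$, then
$h\cdot w_N(\lambda(e_1)\wedge\ldots\wedge\lambda(e_r))=c_N$.
\end{itemize}
Let $C_N^s$ and $C_N^{\ge s}$ be the subsets where the rank is $s$, respectively
at least~$s$. The group $\GL_r(A/N)$ permutes the sets obtained from the
different choices of $c_N$ transitively, and $G_N$ preserves each of them.
\end{Cons}

\begin{Prop}\label{Basic}
\begin{itemize}
\item[(a)] The set $C_N$ is a closed subvariety of
$C_1\times\BA^{V_N\setminus\{0\}}$ and is finite over~$C_1$.
\item[(b)] The variety $C_N^s$ is finite \'etale over $C_1^s$. In particular it is
smooth of dimension~$s$.
\item[(c)] The fibers of $C_N\to C_1$ are the $G_N$-orbits. The stabilizer of a
point of rank $s$ with support $W$ is
$$\{\gamma\in G_N\mid\gamma|W={\rm id}\}\ \cong\
\SL_{r-s}(A/N)\ltimes\Hom_A(V_N/W,W).$$
\end{itemize}
\end{Prop}

\begin{Proof}
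For $v\ne0$ put $P_v:=\theta\rho(v)^{q^r-1}+\sum_{i=1}^rg_i\,\rho(v)^{q^r-q^i}$. The
conditions $tW\subset W$ and $\lambda(tv)=\phi_t(\lambda(v))$ for all $v\in W$ are
equivalent to the equations
$$\begin{array}{ll}
\rho(v)\cdot\bigl(\rho(tv)P_v-\rho(v)^{q^r}\bigr)=0 & \text{if }tv\ne0,\\[3pt]
\rho(v)\cdot P_v=0 & \text{if }tv=0.
\end{array}$$
The condition $\lambda(W)=\phi[N]$ is equivalent to
$\phi_N(X)=N(\theta)X\prod_{v\ne0}(1-\rho(v)X)$. Thus \ref{CN} (a) defines a closed
subvariety, and the last equation makes each $\rho(v)$ integral over~$C_1$. Over
$C_1^s$ this subvariety is the finite \'etale scheme of $A$-linear embeddings
$\phi[N]\hookrightarrow V_N$. Over the open subset $C_1^r$ the condition
\ref{CN} (b) is open and closed, and it defines a $G_N$-torsor. This proves (a)
and (b), and also (c) for $s=r$.

Every free submodule of $V_N$ has a free complement. Hence $\GL_r(A/N)$ acts
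transitively on the embeddings $\phi[N]\hookrightarrow V_N$. If $s<r$, the
determinant can be corrected on the complement. This proves (c).
\end{Proof}

Let $\BG_m$ act with weight $1$ on each $\rho(v)$, with weight $q^i-1$ on $g_i$,
and with weight $(q^r-1)/(q-1)$ on~$h$. This preserves \ref{CN} (a), and since
$\BG_m$ is connected, it preserves~$C_N$. So $C_N$ is a cone, whose vertex $0$ is
its unique point of rank~$0$. For $N\ne1$ we set
$$X_N\ :=\ (C_N\setminus\{0\})/\BG_m.$$
The $\rho(v)$ have no common zero outside the vertex. Therefore
$C_N\setminus\{0\}\to X_N$ is the $\BG_m$-torsor associated to an ample invertible
sheaf $\CL$ on the projective variety~$X_N$. Since $h$ is determined by
\ref{CN} (b), the locus $M_N\subset X_N$ of rank $r$ is an open and closed
subvariety of the moduli space over $k$ of Drinfeld modules of rank $r$ with a
level $N$-structure. As $c_N$ varies, these loci cover the moduli space.

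\subsection{Changing the level}
\label{Level}

Write $N=\Fp N'$ with $\Fp$ monic irreducible, and put $\kappa:=A/\Fp$ and
$K:=\ker(G_N\to G_{N'})$. Restricting $\rho$ to $V_{N'}$ maps the $G_N$-torsor
$C_N^r$ onto a $G_{N'}$-torsor. As $C_1^r$ is connected, this torsor is
$C_{N'}^r$ for a suitable choice of~$c_{N'}$. With this choice we obtain a finite
morphism
$$f\colon C_N\longrightarrow C_{N'}.$$
For a free submodule $W\subset V_N$ put
$K_W:=\{\gamma\in K\mid\gamma|W={\rm id}\}$ and $W_\Fp:=W\cap V_\Fp=N'W$.

\begin{Prop}\label{Orbits}
The morphisms $C_N^s\to C_{N'}^s$ are finite \'etale, and the fibers of $f$ are the
$K$-orbits. The stabilizer in $K$ of a point with support $W$ is~$K_W$.
\end{Prop}

\begin{Proof}
This follows from Proposition \ref{Basic}, because the stabilizer in $G_N$ of a
point $x$ maps onto the stabilizer in $G_{N'}$ of~$f(x)$.
\end{Proof}

\subsection{Hyperplane sections and transvections}
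\label{Hyper}

We keep this notation. For a non-zero $\kappa$-linear form
$\xi\colon V_\Fp\to\kappa$ let $D_\xi\subset C_N$ be the set of points whose support
satisfies $\xi(W_\Fp)=0$. For $w\in\ker\xi$ consider the automorphism
$$\gamma_{\xi,w}\colon V_N\to V_N,\qquad v\mapsto v+\xi(N'v)\,w.$$

\begin{Prop}\label{Transvections}
\begin{itemize}
\item[(a)] The set $D_\xi$ is the zero locus of one function on~$C_N$, and
$\gamma_{\xi,w}$ fixes it pointwise.
\item[(b)] The group $K_W$ is generated by the $\gamma_{\xi,w}$ with
$\xi(W_\Fp)=0$.
\item[(c)] If $\Fp\mid N'$, then $K$ is a $p$-group. Otherwise $K=\SL(V_\Fp)$,
and for $W$ of rank $s$ the group $K_W$ is the semidirect product of a standard
subgroup $\SL_{r-s}(\kappa)$ with a normal $p$-subgroup.
\end{itemize}
\end{Prop}

\begin{Proof}
The $\kappa$-subspace $W_\Fp$ lies in $\ker\xi$ if and only if it is disjoint from
$\xi^{-1}(1)$. By Lemma \ref{Coset}, the set $D_\xi$ is thus the zero locus of
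$\sum_{\xi(v)=1}\rho(v)$. If $\xi(W_\Fp)=0$, then $\gamma_{\xi,w}$ is the identity
on~$W$. This proves (a).

Suppose that $\Fp\mid N'$. Then $K$ consists of the maps $v\mapsto v+\beta(N'v)$
with $\beta\in\End_\kappa(V_\Fp)$ of trace zero, and it is isomorphic to the
additive group of these~$\beta$. The subgroup $K_W$ corresponds to the elements of
trace zero in $V_\Fp\otimes(V_\Fp/W_\Fp)^\vee$. These are spanned by the tensors
$w\otimes\xi$ with $\xi(w)=0$.

Suppose that $\Fp\nmid N'$. Then $V_N=V_{N'}\oplus V_\Fp$ and $K=\SL(V_\Fp)$, and
$K_W=\SL_{r-s}(\kappa)\ltimes\Hom(V_\Fp/W_\Fp,W_\Fp)$. Both factors are generated by
transvections fixing $W_\Fp$, and these are the elements listed in (b).
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cohomology in the case $A=\BF_q[t]$}
\label{Coh}

\subsection{Reminders on \'etale depth}
\label{DepthDef}

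Fix a prime $\ell\ne p$ and put $\Lambda:=\BZ/\ell$. A \emph{sheaf} is a
constructible \'etale sheaf of $\Lambda$-modules, and we omit Tate twists. We say
that a bounded complex $\CF$ on a variety has \emph{depth $\ge n$} if its perverse
cohomology sheaves $\pH^i(\CF)$ vanish for all $i<n$. Equivalently, at every scheme
point $z$, the local cohomology of the strict henselization satisfies
$$H^i_z(\CF)=0\qquad\text{for all } i<n-\dim\overline{\{z\}}.$$
This condition is local and stable under extensions. Every sheaf has depth
$\ge0$, and a lisse sheaf on a smooth variety of pure dimension $n$ has depth
$\ge n$. Direct image under a finite morphism and extension by zero under an affine
open embedding commute with all $\pH^i$ by \cite[Cor.\,4.1.3]{BBD}.

\begin{Lem}\label{Artin}
Let $D$ be the zero locus of one function on a variety~$Z$.
\begin{itemize}
\item[(a)] If $\CF$ has depth $\ge n$ on $Z\setminus D$, then
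$\pH^i(\CF)\to\pH^i(\CF|D)$ is injective for all $i<n$.
\item[(b)] If $\CF$ has depth $\ge n$ on $Z$, then $\CF|D$ has depth $\ge n-1$.
\end{itemize}
\end{Lem}

\begin{Proof}
The embedding $j\colon Z\setminus D\hookrightarrow Z$ is affine, so $j_!j^*\CF$ has
depth $\ge n$. Both assertions follow from the triangle
$j_!j^*\CF\to\CF\to\CF|D$.
\end{Proof}

\subsection{Cohomology of the stabilizers}
\label{Stab}

The next lemma is a weak form of homological stability for finite linear groups,
due to Quillen \cite{Quillen} for $\GL_m$ and to Friedlander \cite{Friedlander}.
We recall the argument.

\begin{Lem}\label{Stability}
Let $\kappa$ be a finite field of characteristic $p$ and let $m\ge2$. The restriction
$H^b(\SL_m(\kappa),\Lambda)\to H^b(\SL_{m-1}(\kappa),\Lambda)$ is bijective for all
$b\le m-1$.
\end{Lem}

\begin{Proof}
Let $G$ be the algebraic group $\SL_m$ over~$\bar\kappa$. The morphism of classifying
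stacks $B\,\SL_m(\kappa)\to BG$ has fiber $G/\SL_m(\kappa)$, which the Lang map
identifies with~$G$. This gives a spectral sequence
$$H^a(BG,\Lambda)\otimes H^c(G,\Lambda)\ \Longrightarrow\
H^{a+c}(\SL_m(\kappa),\Lambda).$$
The first factor is a polynomial algebra on generators of degrees
$4,6,\ldots,2m$, and the second is an exterior algebra on generators of degrees
$3,5,\ldots,2m-1$. Restriction to $\SL_{m-1}$ kills the last generator of each and
preserves the others. It is thus bijective on the $E_2$-terms in total degrees
$\le2m-2$, and hence on the limits in degrees $\le2m-3$. Finally $m-1\le2m-3$.
\end{Proof}

Now let $f\colon C_N\to C_{N'}$ and $K$ be as in Subsection \ref{Level}. The group
$K$ acts on the sheaf $f_*\Lambda$, so we can form the sheaves
$$\CH^b\ :=\ H^b(K,f_*\Lambda)$$
on~$C_{N'}$. By Proposition \ref{Orbits} they are lisse on each $C_{N'}^s$. By
Shapiro's lemma, the stalk of $\CH^b$ at the image of a point with support $W$ is
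$H^b(K_W,\Lambda)$.

\begin{Prop}\label{HbDepth}
If $\Lambda$ has depth $\ge r$ on $C_{N'}$, then $\CH^b$ has depth $\ge r-b$ for all
$0\le b<r$.
\end{Prop}

\begin{Proof}
We have $\CH^0=\Lambda$, so let $b\ge1$. If $\Fp\mid N'$, then $K$ is a $p$-group and
$\CH^b=0$. Assume that $\Fp\nmid N'$, and let $Z\subset C_{N'}$ be the locus of rank
$\le r-b$.

The inclusion $\Lambda\subset f_*\Lambda$ induces a homomorphism from the constant
sheaf $H^b(K,\Lambda)$ to~$\CH^b$. By Proposition \ref{Transvections} (c), its stalk
at a point of rank $s$ is the restriction map
$$H^b(\SL_r(\kappa),\Lambda)\longrightarrow H^b(\SL_{r-s}(\kappa),\Lambda).$$
By Lemma \ref{Stability} this is bijective if $r-s\ge b$. Thus $\CH^b|Z$ is
constant. As $Z$ is the common zero locus of the $b$ functions
$g_{r-b+1},\ldots,g_r$, Lemma \ref{Artin} (b) shows that $\CH^b|Z$ has depth
$\ge r-b$.

The sheaf $\CH^b$ is a successive extension of $\CH^b|Z$ and of the extensions by
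zero of $\CH^b|C_{N'}^s$ for $s>r-b$. Each $C_{N'}^s$ is smooth and affine of
dimension~$s$, so the corresponding extension by zero has depth $\ge s>r-b$.
\end{Proof}

\subsection{The depth of the cone}
\label{Main}

\begin{Thm}\label{Depth}
For every level $N$ the constant sheaf $\Lambda$ has depth $\ge r$ on~$C_N$.
Equivalently, $\Lambda[r]$ is a perverse sheaf.
\end{Thm}

\begin{Proof}
The two statements are equivalent because $\dim C_N=r$. We use induction on the
degree of~$N$. The variety $C_1$ is smooth. So write $N=\Fp N'$ and assume the theorem
for~$N'$. We show by descending induction on $s$ that $\Lambda$ has depth $\ge r$ on
the open subvariety $C_N^{\ge s}$. For $s=r$ this subvariety is smooth.

Let $s<r$. For the rest of the proof we restrict everything to $C_N^{\ge s}$ and
$C_{N'}^{\ge s}$. Suppose that the assertion fails, and let $i<r$ be minimal with
$$P\ :=\ \pH^i(\Lambda)\ \ne\ 0.$$
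This is a $K$-equivariant perverse sheaf. By the inner induction it is supported on
the closed subvariety~$C_N^s$. The support $W$ of $\rho$ is locally constant
on~$C_N^s$. Hence $P=\bigoplus_WP_W$, where $W$ runs through the free submodules of
rank $s$ of $V_N$, and $P_W$ lives on the part $C^W\subset C_N^s$ where the support
is~$W$. As $K_W$ fixes $C^W$ pointwise, it acts on~$P_W$.

\medskip
\emph{Step 1: The action of $K_W$ on $P_W$ is trivial.}
By Proposition \ref{Transvections} (b) it suffices to consider
$\gamma=\gamma_{\xi,w}$ with $\xi(W_\Fp)=0$. Let $U$ be the open subvariety where
$\rho(v)\ne0$ for all $v\in W\setminus\{0\}$. It is stable under~$\gamma$, and
$U\cap C_N^s=C^W\subset D_\xi$. Thus $P|U=P_W$, and $U\setminus D_\xi$ lies in
$C_N^{\ge s+1}$, where $\Lambda$ has depth $\ge r$. By Proposition
\ref{Transvections} (a) and Lemma \ref{Artin} (a), the $\gamma$-equivariant map
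$$P_W\longrightarrow\pH^i(\Lambda|U\cap D_\xi)$$
is injective. Since $\gamma$ is the identity on the variety~$D_\xi$, it acts
trivially on the target, and therefore on~$P_W$.

\medskip
\emph{Step 2: We have $(f_*P)^K\ne0$.}
By Proposition \ref{Orbits}, the covering $C_N^s\to C_{N'}^s$ is \'etale locally a
disjoint union of sheets which $K$ permutes transitively. The stabilizer of a sheet
is some~$K_W$. Locally $f_*P$ is therefore induced from the restriction of $P$ to one
sheet. By Step~1 its $K$-invariants are isomorphic to that restriction. As $P\ne0$,
they are non-zero somewhere.

\medskip
\emph{Step 3: We have $(f_*P)^K=0$.}
Let $R$ be the standard cochain complex of $K$ with values in $f_*\Lambda$, cut off
after degree~$r$:
$$R\ :=\ \Bigl[\,f_*\Lambda\to\prod_Kf_*\Lambda\to\ldots\to
\prod_{K^r}f_*\Lambda\,\Bigr].$$
Since $f$ is finite, each term has depth $\ge i$, and $\pH^i(f_*\Lambda)=f_*P$. The
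spectral sequence for the filtration of $R$ by its terms therefore yields
$$\pH^i(R)\ =\ \ker\Bigl(f_*P\to\prod_Kf_*P\Bigr)\ =\ (f_*P)^K.$$
On the other hand, the ordinary cohomology sheaf of $R$ in degree $b$ has depth
$\ge r-b$. For $b<r$ this is Proposition \ref{HbDepth}, and for $b=r$ it holds for any
sheaf. So $R$ has depth $\ge r$, and $\pH^i(R)=0$.

\medskip
Steps 2 and 3 contradict each other, which finishes both inductions.
\end{Proof}

\subsection{Relation with the Satake compactification}
\label{Satake}

From now on we assume that $r\ge2$ and $N\ne1$. Let $\tilde C_N$ and $\tilde X_N$ be
the normalizations of $C_N$ and~$X_N$.

\begin{Thm}\label{Unibranch}
The varieties $C_N$ and $X_N$ are irreducible, and the morphisms $\tilde C_N\to C_N$
and $\tilde X_N\to X_N$ are universal homeomorphisms.
\end{Thm}

\begin{Proof}
By Theorem \ref{Depth} all irreducible components of $C_N$ have dimension~$r$. Hence
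the $G_N$-torsor $C_N^r$ is dense, and $\tilde C_N$ is the normalization of $C_1$ in
it. Let $S\subset C_N$ be the constructible set of scheme points with more than one
geometric preimage in~$\tilde C_N$.

We first show that $S$ has codimension at least~$2$. Put $n:=\deg N$ and
$Q:=q^{r-1}$, and let $\zeta$ be the generic point of the divisor $h=0$ in~$C_1$. By
Proposition \ref{Basic}, the variety $C_N$ has $|G_N|/Q^n$ geometric points
over~$\zeta$. The variety $\tilde C_N$ has $|G_N|/|I|$, where $I$ is an inertia group
at~$\zeta$. We must show that $|I|\ge Q^n$. Let $E$ be an algebraic closure of
$k(g_1,\ldots,g_{r-1})$. It suffices to find a root of $\phi_N$ of valuation $-Q^{-n}$
over the field $E((h))$.

Give the variable $X$ the valuation $-\epsilon<0$, and call the terms of minimal
valuation in a polynomial \emph{dominant}. For $\epsilon<1/Q$ the only dominant term
of $\phi_t(X)$ is $g_{r-1}X^Q$, of valuation $-Q\epsilon$. For $\epsilon=1/Q$ the term
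$g_rX^{qQ}$ is dominant as well. Now take $\epsilon=Q^{-n}$. For $j<n$ it follows
inductively that $\phi_{t^j}$ has one dominant term, of valuation $-Q^{j-n}>-1$, and
then that $\phi_{t^n}$ has two, of valuation~$-1$. Thus $\phi_N$ has two dominant
terms, and its Newton polygon provides the desired root.

Suppose that $S$ is non-empty, and let $z$ be a generic point of its closure. The
normalization of the strict henselization of $C_N$ at $z$ has at least two connected
components. Away from the closed point it is homeomorphic to that strict
henselization. So the punctured spectrum is disconnected and $H^1_z(\Lambda)\ne0$. As
$z$ has codimension at least~$2$, this contradicts Theorem \ref{Depth}.

Thus $\tilde C_N\to C_N$ is a universal homeomorphism. The cone $C_N$ is connected,
and hence irreducible. The assertions on $X_N$ follow.
\end{Proof}

Let $X$ be the irreducible component containing $M_N$ of the fiber over $k$ of the
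Satake compactification of \cite{PinkSatake}, or of \cite[Thm.\,1.1]{HY} if $\theta$ is
algebraic over~$\BF_q$. By \cite[Thm.\,1.3]{HY} the moduli space is dense also in the
special fibers, so every component arises in this way for some~$c_N$.

\begin{Cor}\label{Same}
The normalization of $X$ is $\tilde X_N$, and $\tilde X_N\to X$ is a universal
homeomorphism. In particular $X$, $X_N$ and $\tilde X_N$ have the same \'etale
cohomology.
\end{Cor}

\begin{Proof}
On the Satake compactification the coefficients $g_i$ of $\phi_t$ are sections of
powers of an ample sheaf and have no common zero. So $X$ and $X_N$ are finite over the
same weighted projective space. As they share the dense open subvariety $M_N$, they
have the same normalization. The $\rho(v)$ are integral over the~$g_i$, so they extend
to the Satake compactification, whose total space is normal. By Theorem
\ref{Unibranch} the $g_i$ and the $\rho(v)$ separate the points of~$\tilde X_N$. Hence
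$\tilde X_N\to X$ is injective.
\end{Proof}

\subsection{Consequences}
\label{Conseq}

Let $\eta$ denote the first Chern class of $\CL$ and of its restrictions. In the
following theorem the case $c=0$ is that of the Satake compactification itself.

\begin{Thm}\label{Lefschetz}
Let $Y\subset\tilde X_N$ be the common zero locus of $c$ sections of positive powers
of~$\CL$, and suppose that $n:=r-1-c\ge1$. Let $R$ be $\BZ_\ell$ or $\BZ/\ell^m$. Then
the homomorphism of graded rings
$$R[\eta]\longrightarrow H^*(Y,R)$$
is bijective in degrees $<n$ and injective in degree~$n$. For $R=\BZ_\ell$ its
cokernel in degree $n$ is torsion free, and hence so is $H^n(Y,\BZ_\ell)$.
\end{Thm}

\begin{Proof}
The sections are homogeneous functions of positive degree on~$\tilde C_N$. Let $Z$ be
their common zero locus and $T:=Z\setminus\{0\}$. By Theorems \ref{Depth} and
\ref{Unibranch} and Lemma \ref{Artin} (b), the sheaf $\Lambda$ has depth $\ge n+1$
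on~$Z$. Thus $H^i_{\{0\}}(Z,\Lambda)=0$ for $i\le n$. The action of $\BG_m$ extends to
a contraction $\BA^1\times Z\to Z$, so $Z$ has the cohomology of a point. It follows
that $H^0(T,\Lambda)=\Lambda$ and $H^i(T,\Lambda)=0$ for $0<i<n$. The Gysin sequence
$$H^{i-1}(T,\Lambda)\to H^{i-2}(Y,\Lambda)\stackrel{\eta}{\longrightarrow}
H^i(Y,\Lambda)\to H^i(T,\Lambda)$$
of the $\BG_m$-torsor $T\to Y$ now gives the assertion for $R=\Lambda$.

Let $B$ be the mapping cone of
$(\eta^j)_j\colon\bigoplus_{j=0}^n\BZ_\ell[-2j]\to R\Gamma(Y,\BZ_\ell)$. We have shown
that $H^i(B\otimes^L\Lambda)=0$ for $i<n$. The same follows for $\BZ/\ell^m$ by
induction on~$m$. The groups $H^i(B)$ are finitely generated, so by the universal
coefficient sequence they vanish for $i<n$, and $H^n(B)$ is torsion free. This implies
the remaining assertions.
\end{Proof}

In special characteristic, the locus of Drinfeld modules of height $>c$ is the zero
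locus of $c$ Hasse invariants \cite[\S1]{HY}. So Theorem \ref{Lefschetz} applies to
all closed Newton strata.

\begin{Cor}\label{Saturated}
Let $\partial:=X_N\setminus M_N$. The image of
$H^{r-2}(\partial,\BZ_\ell)\to H^{r-1}_c(M_N,\BZ_\ell)$ is a direct summand.
\end{Cor}

\begin{Proof}
The cokernel embeds into the torsion free module $H^{r-1}(X_N,\BZ_\ell)$.
\end{Proof}

\begin{Cor}\label{Picard}
If $r\ge4$, then $\CL$ generates a subgroup of finite $p$-power index in
$\Pic(\tilde X_N)$, and $H^2(\tilde X_N,\BG_m)$ has no torsion prime to~$p$.
\end{Cor}

\begin{Proof}
For every $\ell\ne p$ we have $H^1(\tilde X_N,\mu_\ell)=0$, and $\eta$ generates
$H^2(\tilde X_N,\mu_\ell)$. By the Kummer sequence, $\Pic(\tilde X_N)$ and
$H^2(\tilde X_N,\BG_m)$ have no $\ell$-torsion, and $\Pic(\tilde X_N)/\langle\CL\rangle$
is $\ell$-divisible. As $\tilde X_N$ is normal and projective, the reduced identity
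component of its Picard scheme is an abelian variety. Having no $\ell$-torsion, it is
zero. So $\Pic(\tilde X_N)$ is finitely generated, and the corollary follows.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The fundamental group for arbitrary $A$}
\label{Fund}

\subsection{Setup}
\label{Setup}

Now $A$ is arbitrary, $r\ge3$, and $k=\Cinf$ is the completion of an algebraic closure
of~$F_\infty$. Fix a projective $A$-module $L$ of rank~$r$. Let $\Omega$ be the rigid
analytic space of $F_\infty$-linear embeddings
$\omega\colon L\otimes_AF_\infty\hookrightarrow\Cinf$ up to scalars. The group
$\GL(L\otimes_AF_\infty)$ acts on it by $\omega g:=\omega\circ g$. It has an admissible
covering by an increasing sequence of connected affinoids, which we call
\emph{standard}. On each of them, after scaling $\omega$ to take the value $1$ at a
fixed non-zero vector, we have $|\omega(y)|\ge\|y\|$ for a suitable fixed norm on
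$L\otimes_AF_\infty$.

For a non-zero proper ideal $N\subset A$ let $\Gamma(N)$ be the kernel of
$\Aut_A(L)\to\Aut_A(L/NL)$. It acts freely and discontinuously on~$\Omega$. The quotient
is the analytification of a connected component of the moduli space of level $N$
over~$\Cinf$, and every component arises from some~$L$
(\cite[\S6]{Drinfeld1}, \cite[\S8]{BBP}). Let $X(N)$ be the normalization of its closure
in $\OM^r_{A,N}\times_F\Cinf$. Since $\OM^r_{A,N}$ is normal, $X(N)$ is universally
homeomorphic to a connected component of this base change. Write
$$u_N\colon\Omega\longrightarrow X(N)^\an$$
for the natural map. We use the following facts from \cite[\S\S4--5]{PinkSatake} and
\cite[\S\S7--9]{BBP}.

\begin{itemize}
\item[(S1)] Let $t\in A$ be non-constant and let $\phi$ be the Drinfeld module with
lattice $\omega(L)$. The coefficients of $\phi_t$ define a finite morphism from $X(N)$
to a weighted projective space. The reciprocals of the non-zero $N$-torsion points,
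$$\rho(v)\ =\ \sum_{y\in v+L}\frac{1}{\omega(y)}\qquad\text{for }0\ne v\in N^{-1}L/L,$$
extend to sections of the ample sheaf $\CL$ on~$X(N)$.

\item[(S2)] If $g\in\GL(L\otimes_AF)$ satisfies $g^{-1}N'\End_A(L)\,g\subset N\End_A(L)$,
then $\omega\mapsto\omega g$ induces a morphism $X(N')\to X(N)$.

\item[(S3)] Let $L''\subset L$ be a direct summand of rank $r-1$, and fix an
$F_\infty$-linear embedding $\omega''\colon L''\otimes_AF_\infty\hookrightarrow\Cinf$.
Say that an extension $\omega$ of $\omega''$ \emph{tends to infinity} if the distance
from $\omega(L\setminus L'')$ to the image of $\omega''$ does. Then $u_N(\omega)$
converges to a boundary point of $X(N)$, which depends only on $L''$ and~$\omega''$. At
this point $\rho$ has support $N^{-1}L''/L''$. Outside a closed subset of codimension
at least $2$ in $X(N)$, every boundary point arises in this way.
\end{itemize}

Fix $N$ and abbreviate $X:=X(N)$, $\Gamma:=\Gamma(N)$ and $u:=u_N$. Fix a connected finite
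\'etale covering $Y\to X$, and let $\tilde Y:=u^*Y^\an$ be its pullback to~$\Omega$. By
Dirichlet's theorem there is an element $\pi\equiv1\bmod N$ which generates a maximal
ideal of~$A$. For every decomposition $L=L_1\oplus L'$ with $L_1$ of rank one we call
$$g\ :=\ {\rm id}_{L_1}\oplus\pi\cdot{\rm id}_{L'}$$
the associated \emph{dilation}. It satisfies $g\equiv1\bmod N$ and $gL=L_1+\pi L$.

\subsection{Invariance under a Hecke correspondence}
\label{Hecke}

\begin{Prop}\label{Invariance}
For every dilation $g$ the pullback of $\tilde Y$ under $\omega\mapsto\omega g$ is
isomorphic to~$\tilde Y$.
\end{Prop}

\begin{Proof}
Put $X':=X(\pi N)$. By (S2) the maps $\omega\mapsto\omega$ and $\omega\mapsto\omega g$
induce morphisms $a,b\colon X'\to X$. It suffices to show that $a^*Y\cong b^*Y$.

Consider the hyperplane $H:=\pi^{-1}L'/L'$ in the $A/\pi$-vector space $\pi^{-1}L/L$, and
a vector $v_0$ outside it. Let $D\subset X'$ be the reduced zero locus of
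$\sum_{v\in v_0+H}\rho(v)$. By Lemma \ref{Coset} it consists of the points where the
support of $\rho$ is disjoint from $v_0+H$. So $D$ lies in the boundary, and it is the
support of an ample divisor.

We claim that $a|D=b|D$. The limit points from (S3) are Zariski dense in~$D$, so let
$x\in D$ be the one attached to $L''$ and~$\omega''$. Then $\pi^{-1}L''/L''$ is disjoint
from $v_0+H$ and is therefore equal to~$H$. Thus $L_1/\pi L_1$ is a complement of
$L''/\pi L''$ in $L/\pi L$. Since $L/L''$ is projective, it lifts to a complement $L_0$ of
$L''$ in~$L$. Let $g_0$ be the dilation associated to $L=L_0\oplus L''$. Then $g_0L=gL$,
and both dilations are congruent to $1$ modulo~$N$. Hence $g_0^{-1}g\in\Gamma$, and
$u(\omega g)=u(\omega g_0)$ for all~$\omega$.

Let $\omega$ run through extensions of $\omega''$ tending to infinity. Then
$\pi^{-1}\omega g_0$ also extends $\omega''$ and tends to infinity, and it represents the
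same point of $\Omega$ as~$\omega g_0$. Therefore
$$b(x)\ =\ \lim u(\omega g)\ =\ \lim u(\pi^{-1}\omega g_0)\ =\ a(x),$$
which proves the claim.

By the claim, the finite \'etale covering $\mathop{\rm Isom}(a^*Y,b^*Y)\to X'$ has a section
over~$D$. Let $I$ be a connected component of this covering which meets the section.
Both $X'$ and $I$ are normal projective irreducible varieties of dimension $r-1\ge2$. So
$D$ and its preimage in $I$ are connected by \cite[III, Cor.\,7.9]{Hartshorne}. This
preimage is thus equal to the image of the section, and $I\to X'$ has degree one.
\end{Proof}

\subsection{Contraction towards a cusp}
\label{Contract}

\begin{Lem}\label{Cusp}
For every dilation $g$ there is an admissible open subset $U\subset X^\an$ over which
$Y$ is trivial, such that for every standard affinoid $B\subset\Omega$ we have
$u(Bg^n)\subset U$ for all $n\gg0$.
\end{Lem}

\begin{Proof}
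Scale all $\omega$ to take the value $1$ at a fixed non-zero vector of~$L_1$. Then the
lattice $\omega(L_1)$ is independent of~$\omega$. It defines a point $z$ of the weighted
projective space from (S1). The analytic local ring at $z$ is strictly henselian, and the
pullback of $X$ to it is a finite disjoint union of strictly henselian local schemes. So
$Y$ is trivial over this pullback, and hence over the preimage $U\subset X^\an$ of some
affinoid neighborhood of~$z$.

The lattice attached to $\omega g^n$ is $\omega(L_1)+\pi^n\omega(L')$. For $\omega\in B$
its elements outside $\omega(L_1)$ have absolute value at least $C|\pi|^n$, with a constant
$C>0$ independent of $\omega$ and~$n$. The coefficients of its exponential function thus
converge to those for $\omega(L_1)$, uniformly on~$B$. The same follows for the
coefficients of~$\phi_t$, which proves the lemma.
\end{Proof}

\begin{Prop}\label{Lift}
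There is a morphism $\sigma\colon\Omega\to Y^\an$ lifting~$u$. It is invariant under every
$\gamma\in\Gamma$ which fixes a non-zero vector of~$L$.
\end{Prop}

\begin{Proof}
Let $B$ be a standard affinoid and $g$ a dilation. By Lemma \ref{Cusp} the covering
$\tilde Y$ is trivial over $Bg^n$ for $n\gg0$, and by Proposition \ref{Invariance} it is
then trivial over~$B$. As the standard affinoids are connected, a section over one of them
extends uniquely to each larger one. This yields~$\sigma$.

If $\gamma$ fixes a non-zero vector, it is the identity on a direct summand $L_1$ of rank
one. Choose a complement $L'$, and now let $g$ be the associated dilation. In block form
we have
$$\gamma=\begin{pmatrix}1&\beta\\0&\delta\end{pmatrix}
\qquad\text{and}\qquad
\gamma_n:=g^n\gamma g^{-n}=\begin{pmatrix}1&\pi^{-n}\beta\\0&\delta\end{pmatrix}.$$
The $\gamma_n$ converge in $\GL(L\otimes_AF_\infty)$. For a fixed $\omega\in\Omega$ there
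is thus a standard affinoid $B$ containing $\omega$ and all $\omega\gamma_n$ with $n\ge0$.
Then $Bg^n$ contains both $\omega g^n$ and $\omega\gamma_ng^n=\omega g^n\gamma$.

For $n\gg0$, Lemma \ref{Cusp} shows that $\sigma$ maps the connected affinoid $Bg^n$ into a
single sheet of $Y$ over~$U$. The two points above have the same image in~$U$, so they have
the same image under~$\sigma$. The lifts $\sigma$ and
$\omega\mapsto\sigma(\omega\gamma)$ of $u$ therefore agree at one point. As $\Omega$ is
connected, they are equal.
\end{Proof}

\subsection{Simple connectedness}
\label{SimplySec}

\begin{Lem}\label{Generation}
Every $\gamma\in\Gamma$ is a product of two elements of $\Gamma$ each of which fixes a
non-zero vector of~$L$.
\end{Lem}

\begin{Proof}
Choose $e\in L$ generating a direct summand of rank one. Choose a decomposition
$L=P\oplus P'$ such that $P$ has rank two and contains $e$ and~$\gamma e$. Both $Ae$ and
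$A\gamma e$ are direct summands of $P$ with complements isomorphic to $\bigwedge^2P$. So
there is a $\delta\in\SL(P)$ with $\delta e=\gamma e$.

Modulo $N$ the element $\delta$ fixes $e$ and has determinant one. It is therefore
congruent to $y\mapsto y+\mu(y)e$ for some $\mu\in\Hom_A(P/Ae,A)$. After multiplying
$\delta$ on the right by the inverse of this map, we have $\delta\equiv1\bmod N$ and still
$\delta e=\gamma e$. Extend $\delta$ by the identity on~$P'$, which is non-zero because
$r\ge3$. Then $\gamma=\delta\cdot(\delta^{-1}\gamma)$ is the desired decomposition.
\end{Proof}

\begin{Thm}\label{Simply}
For every $A$, every non-zero proper ideal $N$, and every $r\ge3$, the geometric connected
components of $\OM^r_{A,N}$ are simply connected.
\end{Thm}

\begin{Proof}
The fundamental group of a proper variety does not change under universal homeomorphisms
or extensions of the algebraically closed base field \cite[IX, X]{SGA1}. So we must show
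that $Y\to X$ has degree one. By Proposition \ref{Lift} and Lemma \ref{Generation}, the lift
$\sigma$ is $\Gamma$-invariant. It thus descends to an analytic section of $Y$ over the
open moduli space $M\subset X$. Since $Y$ is normal and connected, $Y|M$ is irreducible, and
so its analytification is connected \cite[\S2.3]{Conrad}. A connected finite \'etale
covering with a section has degree one.
\end{Proof}

\begin{Cor}\label{SimplySpecial}
For $r\ge3$ the geometric connected components of the fibers of the arithmetic Satake
compactification of \cite{HY}, at all primes not dividing~$N$, are simply connected.
\end{Cor}

\begin{Proof}
By \cite[\S1]{HY} this model is projective and flat, with generic fiber $\OM^r_{A,N}$ and
reduced special fiber. Both fibers are geometrically reduced. Over the strict henselization
of the base, each connected component therefore has geometrically connected fibers. The
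specialization homomorphism between their fundamental groups is surjective by
\cite[X, \S2]{SGA1}.
\end{Proof}

\begin{Cor}\label{AnyLevel}
Let $r\ge3$ and $\Gamma(N)\subset\Gamma'\subset\Aut_A(L)$, and put $G:=\Gamma'/\Gamma(N)$.
The fundamental group of the Satake compactification $X(N)/G$ of $\Omega/\Gamma'$ is the
quotient of $G$ by the subgroup generated by the stabilizers of the points of~$X(N)$. In
particular it is finite.
\end{Cor}

\begin{Proof}
By Theorem \ref{Simply}, the projection $X(N)\to X(N)/G$ factors through every connected
finite \'etale covering of $X(N)/G$. Such a covering is normal, so it is $X(N)/G'$ for a
subgroup $G'\subset G$ containing the kernel of the action. This quotient is \'etale over
$X(N)/G$ if and only if $G'$ contains all stabilizers.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

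\bibitem{BBP} Basson, D., Breuer, F., Pink, R.:
Drinfeld modular forms of arbitrary rank, Part II: Comparison with algebraic theory.
arXiv:1805.12337; included in \emph{Mem. Amer. Math. Soc.} {\bf 304} (2024).

\bibitem{BBD} Beilinson, A., Bernstein, J., Deligne, P.:
Faisceaux pervers. \emph{Ast\'erisque} {\bf 100} (1982).

\bibitem{CE} Calegari, F., Emerton, M.:
Hecke operators on stable cohomology. arXiv:1311.5183.

\bibitem{CL} Charney, R., Lee, R.:
Cohomology of the Satake compactification. \emph{Topology} {\bf 22} (1983), 389--423.

\bibitem{Conrad} Conrad, B.:
Irreducible components of rigid spaces. \emph{Ann. Inst. Fourier} {\bf 49} (1999), 473--541.

\bibitem{Drinfeld1} Drinfeld, V.\,G.:
Elliptic modules. \emph{Math. USSR-Sb.} {\bf 23} (1974), 561--592.

\bibitem{Drinfeld2} Drinfeld, V.\,G.:
Coverings of $p$-adic symmetric regions. \emph{Funct. Anal. Appl.} {\bf 10} (1976), 107--115.

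\bibitem{Friedlander} Friedlander, E.\,M.:
Homological stability for classical groups over finite fields.
In: \emph{Algebraic K-Theory}, Lecture Notes in Math. {\bf 551}, Springer 1976, 290--302.

\bibitem{Gekeler} Gekeler, E.-U.:
On Drinfeld modular forms of higher rank IV: Modular forms with level. arXiv:1811.09460.

\bibitem{SGA1} Grothendieck, A.:
\emph{Rev\^etements \'etales et groupe fondamental} (SGA~1).
Lecture Notes in Math. {\bf 224}, Springer 1971.

\bibitem{SGA2} Grothendieck, A.:
\emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et
globaux} (SGA~2). North-Holland 1968.

\bibitem{Haeberli} H\"aberli, S.:
Satake compactification of analytic Drinfeld modular varieties.
\emph{J. Number Theory} {\bf 219} (2021), 1--92.

\bibitem{HY} Hartl, U., Yu, C.-F.:
Arithmetic Satake compactifications and algebraic Drinfeld modular forms. arXiv:2009.13934.

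\bibitem{Hartshorne} Hartshorne, R.:
\emph{Algebraic Geometry}. Springer 1977.

\bibitem{vdH} van der Heiden, G.-J.:
Weil pairing for Drinfeld modules. \emph{Monatsh. Math.} {\bf 143} (2004), 115--143.

\bibitem{Ihara} Ihara, Y.:
On modular curves over finite fields.
In: \emph{Discrete Subgroups of Lie Groups and Applications to Moduli},
Oxford Univ. Press 1975, 161--202.

\bibitem{JMSS} Ji, L., Murty, V.\,K., Saper, L., Scherk, J.:
The fundamental group of reductive Borel--Serre and Satake compactifications. arXiv:1106.4810.

\bibitem{Laumon} Laumon, G.:
\emph{Cohomology of Drinfeld Modular Varieties I, II}. Cambridge Univ. Press 1996, 1997.

\bibitem{PinkSatake} Pink, R.:
Compactification of Drinfeld modular varieties and Drinfeld modular forms of arbitrary rank.
\emph{Manuscripta Math.} {\bf 140} (2013), 333--361.

\bibitem{PinkRecip} Pink, R.:
Compactification of Drinfeld moduli spaces as moduli spaces of $A$-reciprocal maps and
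consequences for Drinfeld modular forms.
\emph{J. Algebraic Geom.} {\bf 30} (2021), 477--527; arXiv:1903.02432.

\bibitem{PS} Pink, R., Schieder, S.:
Compactification of a Drinfeld period domain over a finite field.
\emph{J. Algebraic Geom.} {\bf 23} (2014), 201--243.

\bibitem{Quillen} Quillen, D.:
On the cohomology and $K$-theory of the general linear groups over a finite field.
\emph{Ann. of Math.} {\bf 96} (1972), 552--586.

\end{thebibliography}

\end{document}
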